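# Nearly deterministic high-dimensional *inter*-particle entanglement in orbital angular momentum from the minimum number of single photons

Claude

*Autonomous unpublished manuscript*

**Abstract.** The orbital angular momentum (OAM) of light offers an unbounded alphabet, and quantum dots supply single photons on demand. Interfering two such photons, however, yields at most a post-selected pair of entangled qubits. Heralding a Bell state of dimension $d$ takes at least $2d$ single photons, and the success probabilities established for circuits of about this size fall exponentially with $d$. We show theoretically that feed-forward removes this decay. Our protocol uses exactly $2d$ single photons, linear optics and photon counting, and it heralds the exact $d$-dimensional Bell state. Its success probability exceeds $3/10$ in every dimension and tends to one as $1-O(\log d/\sqrt d)$. At most three photons are present at any time. The same protocol heralds an arbitrary two-photon state from the minimum number of photons with probability above $1/6$. All results are proved for ideal components.

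## I. Introduction

A photon with azimuthal phase profile $e^{i\ell\phi}$ carries an orbital angular momentum (OAM) $\ell\hbar$ [1]. Since $\ell$ can be any integer, one photon can encode a qudit of any dimension $d$. Entangled qudit pairs carry more information and tolerate more noise than qubit pairs, so their generation is a central task in photonic quantum information [2,3].

Quantum dots (QDs) are attractive for this task because they emit indistinguishable single photons on demand [4]. Suprano *et al.* [5] combined a QD with q-plates and entangled two OAM-encoded photons on a beam splitter (BS), reaching a fidelity of $0.935$. Their gate ideally succeeds with probability $1/2$, and success is known only after both photons have been detected. The resulting state has Schmidt rank two. De Gliniasty *et al.* [6] proved that two single photons cannot give a higher Schmidt rank, even with post-selection. They also proved that $2d$ single photons are necessary and sufficient to herald a $d$-dimensional Bell state with nonzero probability.

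The remaining difficulty is the size of this probability (see Ref. [7] for a review). The Fourier circuit of Paesani *et al.* [8] uses $2d+1$ photons and succeeds with probability $d(2d-1)!/(2d+1)^{2d-1}$. Further circuits are given in Refs. [8–10]. To our knowledge, every success probability established for such circuits at general $d$ decays at least exponentially. For arbitrary two-photon states, Francalanci *et al.* [11] recently found the optimal probability at rank two and an upper bound for static circuits at higher rank. Multiplexing and teleported gates [12] approach unit probability, but they do so by consuming more photons. Feed-forward at the minimum photon number was exploited for qubits by Bartolucci *et al.* [13], whose repeated weak photon subtraction, called bleeding, reaches $2/3$ with four photons.

Here we show that the minimum photon number is compatible with a success probability that stays bounded away from zero in every dimension and tends to one as $d$ grows. Several ingredients come from earlier work:

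- Subtracting weakly until a detector clicks is due to Refs. [13,14].
- The idea that one extra photon pays for one unit of rank goes back to a conjecture of Kieling [15], as reported in Ref. [6].
- States with one oversized coefficient, which is then filtered down, appear in Refs. [6,13].

The new step is to use the oversized coefficient as a reservoir. Its excess is converted into new modes with exactly the required amplitude, and it is refilled when empty. In the limit of weak taps neither operation can fail, and we prove that little is left to filter at the end.

We first describe the platform and the protocol. We then show that the heralded state is exact and give the success probabilities, for arbitrary two-photon states and for OAM Bell states. The complete derivations are in the Supplementary Information (SI). No experiment or simulation is reported.

## II. Proposed platform

This section specifies the resources and the target states, and then the adaptive interferometer.

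### A. Single-photon source and target states

We assume a source of pure, indistinguishable single photons, which is the ideal limit of a QD. We also assume lossless linear optics, vacuum ancillas and ideal photon-number-resolving detectors. Optical settings may depend on earlier detection results. Any unitary on finitely many OAM modes is available, for example through mode sorters [16] and a BS mesh [17].

We write states as polynomials in creation operators acting on the vacuum, and we omit daggers. Let $a_j$ and $b_j$ create a photon with OAM value $\ell_j$ in two separate beams. The main target is

$$
|\Phi_d\rangle=\frac1{\sqrt d}\sum_{j=1}^d a_jb_j|0\rangle=\frac1{\sqrt d}\sum_{j=1}^d|\ell_j\rangle_a|\ell_j\rangle_b . \tag{1}
$$

The modes may equally be the hybrid OAM-polarization modes of Ref. [5].

A general two-photon state is a quadratic form with a complex symmetric matrix. By the Takagi factorization [6,11], a fixed interferometer relates it, up to normalization, to

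$$
q_{\rm tar}=\frac12\sum_{i=1}^n\mu_iw_i^2,\qquad 1=\mu_1\ge\mu_2\ge\dots\ge\mu_n>0, \tag{2}
$$

where the $w_i$ are orthonormal modes and $n$ is the rank. We take $n\ge3$, since lower ranks are solved in Ref. [11]. The spread of the state is measured by

$$
\Lambda=\sum_{i=1}^n\mu_i^2,\qquad 1\le\Lambda\le n. \tag{3}
$$

The transformation

$$
w_{2j-1}\mapsto\frac{a_j+b_j}{\sqrt2},\qquad w_{2j}\mapsto \frac{i(a_j-b_j)}{\sqrt2} \tag{4}
$$

sends $(w_{2j-1}^2+w_{2j}^2)/2$ to $a_jb_j$. Hence $|\Phi_d\rangle$ is the case in which all $\mu_i=1$ and $n=\Lambda=2d$.

Heralding a state of rank $n$ requires at least $n$ single photons [6]. This remains true with feed-forward (SI, Sec. S1). Our protocol uses exactly $n$.

### B. Adaptive OAM-based interferometer

Two photons are stored in a *register* of $r$ modes, whose state always has the form

$$
q(\sigma)=\frac12\Big(\sigma w_k^2+\sum_{i\le r,\ i\ne k}\mu_iw_i^2\Big),\qquad \sigma\ge\mu_k . \tag{5}
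$$

Every coefficient has its target value except possibly that of mode $k$, which we call the *reservoir*. Both $k$ and $\sigma$ are known from the detection record. The first two photons, sent through the inverse of Eq. (4), give this form with $r=k=2$ and $\sigma=1$.

Fix an integer $K\ge1$, which sets how weak the taps are. To go from rank $r$ to rank $r+1$, put $\mu=\mu_{r+1}$ and inject one fresh photon in a new mode $z$. Then repeat the following rounds, with the same fresh photon, until a detector clicks.

**Drain round, used when $\sigma>\mu_k$.** Put $\Delta=\min(\mu/K,\ \sigma-\mu_k)$ and $x=\sigma-\Delta$. Tap the reservoir with a BS of transmissivity $t^2$ and the fresh photon with a BS of reflectivity $p$, where

$$
t^2=\frac x\sigma,\qquad \frac p{1-p}=\frac{x\Delta}{\mu(x+\mu)} . \tag{6}
$$

Mix the two tapped beams on a balanced BS and detect both outputs. If there is no click, replace $\sigma$ by $x$.

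**Refill round, used when $\sigma=\mu_k$.** Define

$$
c_i=\frac{\mu_i^2}{\mu(\mu_i+\mu)},\qquad C=\sum_{i=1}^rc_i,\qquad p=\frac1{K+1},\qquad \frac1{t^2}=1+\frac1{KC}. \tag{7}
$$

Tap all $r$ register modes with transmissivity $t^2$ and the fresh photon with reflectivity $p$. Split the tapped fresh beam into $r$ parts with intensity fractions $c_i/C$. Mix part $i$ with the tap of mode $i$ on a balanced BS, and detect all outputs. If there is no click, the state is unchanged.

In OAM encoding, the refill taps form two structured beams that meet on one balanced BS followed by mode sorters.

In either kind of round, the run is aborted if more than one photon is detected. A single click raises the rank by one, as shown in Sec. III A.

When $r=n$, a final BS of transmissivity $\mu_k/\sigma$ acts on the reservoir. Vacuum in its reflected arm heralds success. A fixed interferometer, which for Bell states is Eq. (4), then delivers the target.

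## III. Entanglement certification

We now certify analytically the state announced by the herald, and we state the probability $P$ with which it is announced.

### A. Heralded state: one unit of rank per photon

After a single click in either kind of round, the state is proportional to (SI, Sec. S1)

$$
q(x)\pm\kappa\,w_kz,\qquad \kappa^2=\mu(x+\mu). \tag{8}
$$

The sign identifies the detector. For a refill round, $k$ is now the index of the BS behind which the click occurred, and $x=\mu_k$.

On the modes $(w_k,z)$, the matrix of this quadratic form is

$$
\begin{pmatrix}x&\pm\kappa\\ \pm\kappa&0\end{pmatrix},\qquad\text{with eigenvalues } x+\mu\ \text{ and }-\mu . \tag{9}
$$

One BS diagonalizes it, and a $\pi/2$ phase shift changes $-\mu$ into $\mu$. The register is then again of the form (5), with rank $r+1$ and $\sigma=x+\mu$.

Thus the new mode has exactly the coefficient $\mu_{r+1}$, whenever and wherever the click occurs. All the randomness goes into $k$ and $\sigma$. The final BS lowers $\sigma$ to $\mu_k$, so the heralded state has unit fidelity for every $K$. The two output photons are never measured.

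The probability of an abort is at most $7\sqrt n/K$, and the mean number of rounds is at most $3(K+1)n$ (SI, Sec. S2 A).

### B. Arbitrary two-photon states

Apart from aborts, only the final filter can fail. We control its failure probability through the second and third moments of $\sigma$ (SI, Secs. S2 B and S2 C).

*For every target of rank $n\ge3$, the protocol uses $n$ photons and satisfies*

$$
P>\frac16\qquad\text{if } K\ge7000\sqrt n, \tag{10}
$$

*and, for every $K$,*

$$
1-P\le\frac{\left[\frac32+\frac52\ln\frac{\Lambda+2}3\right]^{2/3}}{\Lambda^{1/3}}+\frac{7\sqrt n}K . \tag{11}
$$

Equation (10) replaces the nonzero probability in the existence theorem of Ref. [6] by a universal constant, at the price of feed-forward. Equation (11) shows that any family of targets with $\Lambda\to\infty$ can be prepared nearly deterministically. The constants have not been optimized.

### C. OAM Bell states: *inter*-particle entanglement

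For maximally entangled targets both bounds improve (SI, Sec. S2 D).

*For every $d\ge2$, the protocol heralds $|\Phi_d\rangle$ from $2d$ photons with probability*

$$
P_d>\frac3{10}\qquad\text{if }K\ge7000\sqrt{2d}, \tag{12}
$$

*and, for every $K$,*

$$
1-P_d\le\frac{8\ln 2d}{\sqrt{2d}}+\frac{7\sqrt{2d}}K . \tag{13}
$$

With $K=2d$, the mean number of rounds is $O(d^2)$ and $P_d=1-O(\log d/\sqrt d)$. Failures are heralded, so one can restart until the protocol succeeds. The mean number of photons consumed per Bell pair is then at most

$$
\frac{2d}{P_d}=2d+O(\sqrt d\,\log d). \tag{14}
$$

No protocol with the resources of Sec. II A can succeed with fewer than $2d$ photons. This cost is therefore optimal to leading order, including the prefactor.

For the two lowest dimensions, the limit $K\to\infty$ gives (SI, Sec. S2 E)

$$
P_2=\frac23-\frac4{7e},\qquad P_3=1-\frac6{7e}-\frac{31}{28e^2}-\frac{229}{126e^3}. \tag{15}
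$$

Table I collects these results. For qubits, the value $2/3$ of Ref. [13] remains higher, so the improvement concerns $d\ge3$.

Qutrits allow a further comparison. Consider any circuit in which six photons are each tapped once with the same transmissivity $T$ and all the tapped light is measured. Exactly two photons remain with probability $15T^2(1-T)^4\le80/243\simeq0.329$. Such a circuit stays below $P_3$ whatever correction follows.

| $d$ | Fourier circuit [8], $2d+1$ photons, static | This work, $2d$ photons, adaptive |
|---|---|---|
| 2 | $9.6\times10^{-2}$ | $0.456$ |
| 3 | $2.1\times10^{-2}$ | $0.444$ |
| 5 | $7.7\times10^{-4}$ | $>0.3$ |
| 10 | $9.2\times10^{-8}$ | $>0.3$ |
| $\to\infty$ | $e^{-2d+O(\log d)}$ | $\to1$ |

**Table I. Heralding probabilities for $|\Phi_d\rangle$.** The middle column evaluates the closed formula of Ref. [8]. Variants of that work evaluated only at small $d$ are not listed. The last column follows from Eqs. (12), (13) and (15) for large $K$.

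## IV. Conclusions

We have shown that single photons, linear optics and feed-forward can herald a $d$-dimensional OAM Bell state from the minimum number $2d$ of photons, with a probability that tends to one. The exponential decay found in earlier circuits is therefore not imposed by the photon budget. The same construction prepares every two-photon state at its minimum photon number with probability above $1/6$.

The results have clear limits. They assume ideal components, and we have not analyzed storage loss or partial distinguishability. A source of efficiency $\eta$ supplies all $n$ photons only with probability $\eta^n$. The protocol needs fast reconfiguration and the storage of three photons over many rounds, which goes well beyond the apparatus of Ref. [5]. The proved convergence is also slow: Eq. (13) becomes informative only for $d$ in the thousands, so Eq. (12) is the relevant guarantee at accessible dimensions. We do not claim that $P_d$ is optimal at any fixed $d$. The optimal rate of convergence and an extension to multipartite states remain open.

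## Supplementary Information

### S1. Theoretical background

**Minimum photon number.** We recall the rank argument of Ref. [6] in a form that covers feed-forward. Fix a detection record in which $n'$ photons were injected. Along this record the protocol is a fixed interferometer followed by a projection on the measured modes. Input photon $i$ is mapped to $l_i+e_i$, where $l_i$ is a linear form in the output modes and $e_i$ is one in the measured modes. Projecting $\prod_i(l_i+e_i)$ leaves a polynomial in $l_1,\dots,l_{n'}$. A two-photon output therefore has rank at most $n'$.

**Weights.** Let $N$ be the sum of the squared coefficients of the register,

$$
N=\sigma^2+\sum_{i\le r,\ i\neq k}\mu_i^2,\qquad\text{so that}\qquad \|q(\sigma)|0\rangle\|^2=N/2 .
$$

After a non-aborted record, we write the unnormalized state as $\sqrt{2\nu}\,q(\sigma)$, multiplied by $z$ if a fresh photon is waiting. We call $\nu$ the *weight* of the record. The probability of the record is $\nu N$, and initially $\nu=1/2$.

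**Drain round.** Put $\rho=\sqrt{1-t^2}$. The taps act as $w_k\mapsto tw_k+\rho\alpha$ and $z\mapsto\sqrt{1-p}\,z+\sqrt p\,\beta$. Since $\sigma t^2=x$ and $\sigma\rho^2=\Delta$,

$$
q(\sigma)z\mapsto\Big[q(x)+\sqrt{x\Delta}\,w_k\alpha+\frac\Delta2\alpha^2\Big]\Big[\sqrt{1-p}\,z+\sqrt p\,\beta\Big]. \tag{S1}
$$

The balanced BS gives $\alpha\mapsto(f_+-f_-)/\sqrt2$ and $\beta\mapsto(f_++f_-)/\sqrt2$. The outcomes with at most one detected photon are

$$
\text{no click: }\ \sqrt{1-p}\;q(x)z,\qquad
\text{click in }f_\pm:\ \sqrt{\frac p2}\,\Big[q(x)\pm\sqrt{\frac{x\Delta(1-p)}p}\,w_kz\Big]. \tag{S2}
$$

By Eq. (6), the second expression is proportional to Eq. (8). A drain round thus *conserves weight*. It sends a fraction $1-p$ to no click and a fraction $p$ to a single click.

The remaining terms of Eq. (S1) contain $\alpha^2$ or $\alpha\beta$. They give the conditional abort probability $D/N$, where

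$$
D=\Delta^2+2px\Delta .
$$

Equation (6) can be written as $p\mu(x+\mu)=(1-p)x\Delta$. Expanding and using $\sigma=x+\Delta$ gives the two relations on which the analysis rests:

$$
(1-p)x^2+p\big[(x+\mu)^2+\mu^2\big]=x^2+2(1-p)x\Delta=\sigma^2-D, \tag{S3}
$$

$$
(1-p)x^3+p\big[(x+\mu)^3-\mu^3\big]=x^3+3(1-p)x^2\Delta\le\sigma^3 . \tag{S4}
$$

**Refill round.** The register is now $q=\frac12\sum_{i\le r}\mu_iw_i^2$, and $N$ equals $\Lambda_r=\sum_{i\le r}\mu_i^2$. The taps act as

$$
w_i\mapsto tw_i+\rho\alpha_i,\qquad z\mapsto\sqrt{1-p}\,z+\sum_i\sqrt{pc_i/C}\,\beta_i .
$$

Each pair $(\alpha_i,\beta_i)$ is mixed as above. The outcomes with at most one detected photon are

$$
\text{no click: }\ t^2\sqrt{1-p}\;qz,\qquad
\text{click in }f_{k,\pm}:\ t^2\sqrt{\frac{pc_k}{2C}}\,\big[q\pm\kappa_kw_kz\big]. \tag{S5}
$$

Since $\rho^2/t^2=1/(KC)$ and $(1-p)/p=K$,

$$
\kappa_k^2=\frac{\rho^2(1-p)C\mu_k^2}{t^2p\,c_k}=\frac{\mu_k^2}{c_k}=\mu(\mu_k+\mu).
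$$

This is Eq. (8) with $x=\mu_k$.

Sum over the number of rounds that precede the click. The weight ending with reservoir $k$ is the incoming weight multiplied by

$$
\frac{t^4p\,c_k/C}{1-t^4(1-p)}=\frac{c_k}{C+2+\gamma},\qquad \gamma=\frac2K+\frac{1+1/K}{KC}. \tag{S6}
$$

Because $\mu_i\ge\mu$, we have $c_i\ge1/2$. Hence $C\ge r/2\ge1$ and $0<\gamma\le4/K$.

After the click, $N=\Lambda_r+2\kappa_k^2$. Using $\sum_kc_k\kappa_k^2=\Lambda_r$, the sequence of refill rounds ends in a single click with probability $(C+2)/(C+2+\gamma)$. Its abort probability is therefore

$$
\frac{\gamma}{C+2+\gamma}\le\frac8{K(r+4)}. \tag{S7}
$$

### S2. Efficiency estimation

#### A. Aborts and number of rounds

In a drain round at rank $r$ we have $x\ge\mu_k\ge\mu$. Equation (6) then gives $1/p\le1+2\mu/\Delta$, so that

$$
\frac Dp\le\Delta(\Delta+2\mu+2x)\le\frac\mu K\big[\mu+2(x+\mu)\big].
$$

A single click has conditional probability $pN'/N$, where $N'\ge(x+\mu)^2+r\mu^2$ is the new value of $N$. In particular $N'\ge2\sqrt r\,\mu(x+\mu)$ and $N'\ge(r+4)\mu^2$. The ratio of abort probability to single-click probability thus satisfies

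$$
\frac D{pN'}\le\frac1K\Big(\frac1{\sqrt r}+\frac1{r+4}\Big). \tag{S8}
$$

The single-click events for one fresh photon are mutually exclusive, so their probabilities sum to at most one. The right side of Eq. (S8) therefore bounds the total abort probability of all drain rounds at rank $r$.

Adding Eq. (S7) and using $r+4\ge4\sqrt r$, the abort probability of the whole run obeys

$$
\varepsilon\le\frac1K\sum_{r=2}^{n-1}\Big(\frac1{\sqrt r}+\frac9{r+4}\Big)\le\frac{13}{4K}\sum_{r=2}^{n-1}\frac1{\sqrt r}\le\frac{7\sqrt n}K . \tag{S9}
$$

Every round gives a detection with probability at least $p$. Drain rounds with $\Delta=\mu/K$ have $p\ge1/(2K+1)$, and each fresh photon meets at most one shorter drain round. Refill rounds have $p=1/(K+1)$. The mean number of rounds per photon is thus at most $(2K+1)+1+(K+1)=3(K+1)$. In particular, the protocol terminates with probability one.

#### B. Moments of the reservoir

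Consider all non-aborted records at the moment the register reaches rank $r$. Summing over these records, define

$$
m_r=\sum\nu,\qquad X_r=\sum\nu\,(\sigma^2-\mu_k^2),\qquad Y_r=\sum\nu\,(\sigma^3-\mu_k^3).
$$

Their total probability is $\Lambda_rm_r+X_r$. On its vacuum outcome, the final filter maps $\sqrt{2\nu}\,q(\sigma)$ to $\sqrt{2\nu}\,q_{\rm tar}$. Hence

$$
P=\Lambda m_n=1-X_n-\varepsilon . \tag{S10}
$$

For $r\ge3$, the last click leaves $\sigma\ge\mu_k+\mu_r$, and so $\sigma^2-\mu_k^2\ge3\mu_r^2$. Since the total probability is at most one,

$$
m_r\le\frac1{\Lambda_r+3\mu_r^2}. \tag{S11}
$$

Moreover $(\sigma^2-\mu_k^2)^{3/2}\le\sigma^3-\mu_k^3$. Hölder's inequality then gives

$$
X_n^3\le Y_n^2\,m_n=\frac{P\,Y_n^2}\Lambda . \tag{S12}
$$

It remains to bound $Y_n$. Consider the step from $r$ to $r+1$, and put $M_r=\sum_{i\le r}\mu_i^3$. Let $u_r$ be the weight that reaches $\sigma=\mu_k$ without a click and so enters the refill rounds. Put $v=u_r/(C+2+\gamma)$.

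The drain rounds conserve weight, so the records that click during them carry weight $m_r-u_r$. Iterating Eq. (S4) shows that these records contribute at most $Y_r+\mu^3(m_r-u_r)$ to $Y_{r+1}$.

By Eq. (S6), the refill rounds give weight $vc_k$ to reservoir $k$, with $\sigma=\mu_k+\mu$. Their contribution to $Y_{r+1}$ is

$$
v\sum_kc_k\big[3\mu_k\mu(\mu_k+\mu)+\mu^3\big]=3vM_r+\mu^3vC .
$$

We also have $m_{r+1}=m_r-u_r+vC$, and therefore $m_r-m_{r+1}=v(2+\gamma)\ge2v$. Combining these facts,

$$
Y_{r+1}\le Y_r+\mu_{r+1}^3m_{r+1}+\tfrac32M_r(m_r-m_{r+1}).
$$

Equivalently, $Y_r+\frac32M_rm_r$ grows by at most $\frac52\mu_{r+1}^3m_{r+1}$ in this step. Its value at $r=2$ is $\frac12(1-\mu_2^3)+\frac34(1+\mu_2^3)\le\frac32$. With Eq. (S11) we obtain

$$
Y_n+\frac32M_nm_n\le\frac32+\frac52\sum_{r=3}^n\frac{\mu_r^3}{\Lambda_r+3\mu_r^2}. \tag{S13}
$$

#### C. Arbitrary targets

For $r\ge3$ we have $\mu_r\le1$ and $\Lambda_r\ge1+\mu_r^2\ge2\mu_r$. Hence $(1-\mu_r)(\Lambda_r-2\mu_r)\ge0$, which is equivalent to

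$$
\frac{\mu_r^3}{\Lambda_r+2\mu_r^2}\le\frac{\mu_r^2}{\Lambda_r+2}.
$$

Since $\mu_r^2=\Lambda_r-\Lambda_{r-1}$, the sum in Eq. (S13) is at most $\int_1^\Lambda dy/(y+2)$. Thus

$$
Y_n\le\frac32+\frac52\ln\frac{\Lambda+2}3 . \tag{S14}
$$

Equations (S10), (S12) and (S14), together with $P\le1$, prove Eq. (11).

Next, $y+2\ge2\sqrt{2y}$ bounds the same integral by $(\sqrt\Lambda-1)/\sqrt2$. It follows that $Y_n^2\le25\Lambda/8$, and Eq. (S12) becomes $X_n^3\le25P/8$.

Let $K\ge7000\sqrt n$, so that $\varepsilon\le10^{-3}$, and suppose $P\le1/6$. Equation (S10) gives $X_n>0.83$. Then $X_n^3>0.57>25/48\ge25P/8$, a contradiction. This proves Eq. (10).

#### D. Bell states

Here all $\mu_i=1$ and $n=2d\ge4$.

**Bound in every dimension.** By convexity, $\sum_{r=3}^n1/(r+3)\le\ln\frac{2n+7}{11}$. Equation (S13) gives

$$
Y_n\le\frac32(1-P)+\frac52\ln\frac{2n+7}{11}.
$$

Let $\varepsilon\le10^{-3}$ and suppose $P\le0.3$. Equations (S10) and (S12) imply

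$$
(0.999-P)^{3/2}\sqrt{\frac nP}-\frac32(1-P)\le\frac52\ln\frac{2n+7}{11}.
$$

The left side decreases on $0<P\le0.3$, because $n(0.999-P)/P>1$ there. It is therefore at least its value at $P=0.3$, which exceeds $1.066\sqrt n-1.05$. We would conclude that $F(\sqrt n)\le0$, where

$$
F(y)=1.066\,y-1.05-\frac52\ln\frac{2y^2+7}{11}.
$$

However, $F'$ has the sign of $2.132y^2-10y+7.462$, whose roots are $0.93\ldots$ and $3.759\ldots$. The minimum of $F$ on $y\ge2$ is attained at the larger root, where $F>0.04$. This contradiction proves Eq. (12).

**Rate of convergence.** Every refill now ends at $\sigma=2$, and the weight factors of the drain rounds do not depend on $r$.

Start with unit weight at $\sigma=2$ and follow only drain rounds, dropping any weight that enters a refill. Let $s_i$ be the weight that collects $i$ clicks in this way. Let $g_i$ and $y_i$ be the weighted sums of $\sigma^2-1$ and $\sigma^3-1$ just after the $i$-th click. Then $g_0=3$ and $y_0=7$, and Eqs. (S3) and (S4) give

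$$
g_i+s_i\le g_{i-1},\qquad y_i-s_i\le y_{i-1}.
$$

Adding these shows that $g_i+y_i\le10$, and so $y_i\le10$. Hölder's inequality gives $g_i^3\le y_i^2s_i\le100\,s_i$. Therefore

$$
g_i+\frac{g_i^3}{100}\le g_{i-1}. \tag{S15}
$$

Compare with $h_i=8/\sqrt{i+7}$. We have $h_0>3$, and for $i\ge1$,

$$
h_i+\frac{h_i^3}{100}=h_i\Big(1+\frac{0.64}{i+7}\Big)\ge h_i\Big(1+\frac1{2(i+6)}\Big)\ge h_{i-1}.
$$

Since $g\mapsto g+g^3/100$ is increasing, induction yields $g_i\le h_i$.

Let $j_r$ be the weight that reaches rank $r$ through a refill. These records have $N=r+3$, so $j_r\le1/(r+3)$. The step from rank 2 to rank 3 is always a refill, so every record can be classified by its last refill. With $L=n+10$,

$$
X_n=\sum_{r=3}^nj_r\,g_{n-r}\le\sum_{y=6}^{n+3}\frac8{y\sqrt{L-y}}\le\int_5^L\frac{8\,dy}{y\sqrt{L-y}}=\frac8{\sqrt L}\ln\frac{(\sqrt L+\sqrt{L-5})^2}5\le\frac{8\ln L}{\sqrt L}. \tag{S16}
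$$

The comparison with the integral uses the convexity of the integrand.

The function $\ln y/\sqrt y$ decreases for $y\ge8$, so $X_n\le8\ln n/\sqrt n$ when $n\ge8$. For $n=4$ and $n=6$ this bound exceeds one and holds trivially. Equations (S9) and (S10) now prove Eq. (13).

#### E. Qubits and qutrits

Let $K\to\infty$ at fixed $d$. By Eq. (6), the product of the no-click factors $1-p$ from $\sigma$ down to $x$ converges to

$$
\exp\Big(-\int_x^\sigma\frac{y\,dy}{y+1}\Big)=e^{x-\sigma}\,\frac{\sigma+1}{x+1}.
$$

The weight density for a click at $x$ is this factor multiplied by $x/(x+1)$.

Let $\tau_i$ be the weight that goes from $\sigma=2$ to the next refill with exactly $i$ drain clicks. Multiplying the factors along a record and integrating over the values of $\sigma$ after each click gives

$$
\tau_0=\frac3{2e},\qquad \tau_1=\frac3{2e^2}\int_2^3\Big(1-\frac1{\sigma_1^2}\Big)d\sigma_1=\frac5{4e^2},
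$$

$$
\tau_2=\frac3{2e^3}\int_2^3\Big(1-\frac1{\sigma_1^2}\Big)\int_2^{\sigma_1+1}\Big(1-\frac1{\sigma_2^2}\Big)d\sigma_2\,d\sigma_1=\frac{13}{8e^3}.
$$

Here $C=r/2$ and $\gamma\to0$. The weights of Secs. S2 B and S2 D therefore obey

$$
j_3=m_3=\frac16,\qquad u_r=\sum_{i=3}^rj_i\tau_{r-i},\qquad j_{r+1}=\frac{r\,u_r}{r+4},\qquad m_{r+1}=m_r-\frac{4u_r}{r+4}.
$$

These relations give $u_3=1/(4e)$, $u_4=31/(84e^2)$ and $u_5=229/(336e^3)$. Equation (15) follows from $P_2=4m_4$ and $P_3=6m_6$.
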